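\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}

\begin{document}

\title[Solving random quantum $k$-SAT]{Solving random quantum $k$-SAT without commutation or gap conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lov\'asz local lemma shows that certain instances of quantum $k$-SAT are satisfiable.
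Its algorithmic versions require either commuting projectors or a spectral gap.
We give a polynomial-time quantum algorithm that prepares a satisfying state in two models where
neither is assumed. In the random model, $\alpha n$ arbitrary rank-one projectors sit on random
$k$-element sets of $n$ qubits. The algorithm succeeds for every $k\ge3$ and $\alpha<2^k/(8ek^2)$.
This contains the whole range in which Ambainis, Kempe and Sattath proved that solutions exist.
In the sparse-overlap model the supports are deterministic, and the algorithm succeeds under the
condition of the local lemma, strengthened by a factor that measures the overlaps in small sets of clauses.
The main tool is a bound on quadratic forms in a random tensor, obtained by counting overlaps.
It shows that, outside a subspace of small relative dimension, no sequence of clause measurements, however long,
can find a large connected set of violated clauses.
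\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum local lemma}
An instance of quantum $k$-SAT \cite{Bravyi} lives on the space $\HH=(\C^q)^{\otimes n}$, whose $n$
factors are called \emph{sites}. It consists of $m$ \emph{clauses}. Clause $a\in[m]$ has a
$k$-element \emph{support} $V_a\subset[n]$ and an orthogonal projector $P_a$ of rank at most $r$
on the sites of $V_a$. An operator given on some of the sites acts as the identity on the rest.
We write
$$
H=\sum_{a=1}^m P_a,\qquad p=\frac{r}{q^k},
$$
and we let $\Pi$ be the projector onto $\ker H$. The unit vectors of $\ker H$ are the
\emph{satisfying states}. The standard case is that of qubits and rank one: $q=2$, $r=1$.

Two clauses \emph{meet} if their supports intersect. The quantum local lemma of
Ambainis, Kempe and Sattath \cite{AKS} states that a satisfying state exists whenever each clause meets at most
$D$ others and
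\begin{equation}\label{eq: QLLL}
e\,p\,(D+1)\le 1 .
\end{equation}
Its main application in \cite{AKS} is to random instances with $q=2$, $r=1$ and $m=\alpha n$ clauses.
These are satisfiable with high probability if
\begin{equation}\label{eq: AKS}
\alpha\le \frac{2^k}{12ek^2}.
\end{equation}
The local lemma is proved by comparing dimensions, and the proof does not produce a state. Whether the
state can be prepared efficiently was asked in \cite{AKS}. The question was raised again, for
non-commuting projectors, by Sattath, Morampudi, Laumann and Moessner \cite{SMLM}.

\subsection{Relaxing commutativity}
The classical local lemma was made algorithmic by Beck \cite{Beck}, and without loss in the condition by
Moser and Tardos \cite{MT}. Schwarz, Cubitt and Verstraete \cite{SCV} and Sattath and Arad \cite{SA}
gave quantum algorithms for commuting projectors. Without commutativity there is a new
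obstacle: a measurement that finds one clause satisfied may spoil its neighbors.
Gily\'en and Sattath \cite{GS} overcame it with a running time polynomial in the inverse of the
\emph{uniform gap}, the smallest nonzero eigenvalue among all partial sums $\sum_{a\in J}P_a$.
Gaps have been established for some random two-site interactions of small rank, for example by Jauslin and Lemm
\cite{JL}. We know of no bound on the uniform gap that covers the range \eqref{eq: AKS}.

Random quantum $k$-SAT was introduced by Laumann, Moessner, Scardicchio and Sondhi \cite{LMSS}, who
solved instances of low density with product states. For generic projectors, satisfying product states disappear at
a density below $1$ \cite{LLMSS}. Bravyi, Moore and Russell \cite{BMR} proved unsatisfiability above
density about $0.573\cdot 2^k$, and Ravelomanana \cite{Rav} lowered this to $O(2^k/k)$.
On the unsatisfiable side, Chan and Xu \cite{CX} gave a strong refutation of random quantum $3$-SAT at constant
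density. On the satisfiable side, to our knowledge, no polynomial-time algorithm was known at any
density $\alpha>1$.

\bigskip

We study two models. In each of them the projectors are arbitrary, and only the supports are restricted.

\begin{definition}[Random model]\label{def: random}
An instance follows the random model with density $\alpha$ if $m=\lfloor\alpha n\rfloor$ and the
supports $V_1,\dots,V_m$ are independent uniformly random $k$-element subsets of $[n]$.
The projectors may be chosen after the supports are revealed.
\end{definition}

Connectedness and components of a set of clauses $J\subset[m]$ refer to the graph in which two clauses
are adjacent if they meet. The support and the \emph{defect} of $J$ are
$$
V(J)=\bigcup_{a\in J}V_a,\qquad w(J)=k|J|-|V(J)| .
$$
A connected set has $w(J)\ge|J|-1$, with equality for hypertrees.

\begin{definition}[Sparse-overlap model]\label{def: sparse}
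An instance follows the sparse-overlap model with parameters $(D,\kappa,s)$ if each clause meets at
most $D$ others, and $w(J)\le\kappa|J|$ for every connected set $J$ of at most $s$ clauses.
\end{definition}

\subsection{New results}
Projectors are given as matrices over $\mathbb{Q}(i)$. The \emph{size} of an instance is $n$ plus the bit
length of its description. The output of an algorithm is a density matrix $\rho$, averaged over all its random choices and
measurement outcomes. Our first result answers the question of \cite{AKS} for random instances.

\begin{theorem}[Algorithm for the random model]\label{thm: random}
Let $q=2$ and $r=1$. Fix $k\ge3$ and
$$
0<\alpha<\frac{2^k}{8ek^2}.
$$
There are $c>0$ and two quantum algorithms such that, with probability $1-o(1)$ over the supports
in the random model, the following holds for all projectors and all $\eps\in(e^{-cn},1/2)$.
\begin{enumerate}[\quad 1.]
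\item The first algorithm makes $O(m^2/\eps)$ measurements, each on at most $k$ qubits, and outputs a
state with $\tr(H\rho)\le\eps$.
\item The second algorithm outputs a state with $\tr(\Pi\rho)\ge1-\eps$.
\end{enumerate}
Both run in time polynomial in the size and in $1/\eps$. The degree of the polynomial is an absolute
constant for the first algorithm, and depends on $k$ and $\alpha$ for the second.
\end{theorem}

\begin{remark}
The range of densities contains \eqref{eq: AKS} for every $k\ge3$. For $k\ge12$ it extends beyond $\alpha=1$,
where all satisfying states of a generic instance are entangled. Part 1 applies to Haar-random
projectors after rounding them to rational ones. Part 2 does not follow from part 1, since in the
absence of a gap a state of low energy can be orthogonal to $\ker H$.
\end{remark}

Our second result is an algorithmic version of \eqref{eq: QLLL}.

\begin{theorem}[Algorithm for the sparse-overlap model]\label{thm: sparse}
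Fix $k,q,r,D$ and $\kappa\ge0$ such that
$$
\theta:=e\,p\,(D+1)\,(2q^2)^{\kappa}<1 .
$$
There are $C=C(\theta)$ and a quantum algorithm with the following property. Given
$\eps\in(0,1/2)$ and an instance that follows the sparse-overlap model with $s\ge Ck\log(m/\eps)$,
it outputs a state with $\tr(\Pi\rho)\ge1-\eps$, in time polynomial in the size and in $1/\eps$.
\end{theorem}

\begin{remark}
Take $q=2$ and $r=1$, and suppose that every set $J$ of at most $s$ clauses covers at least
$(1-\gamma)k|J|$ sites. The condition of Theorem~\ref{thm: sparse} then reads $e(D+1)<2^{(1-3\gamma)k}$.
Thus any $\gamma<1/3$ allows $D$ to be exponential in $k$.
\end{remark}

\subsection{Satisfying states via quadratic forms}\label{s: procedure}
The algorithms set aside the clauses that are found violated, and solve them separately at the end.
This two-stage plan is due to Beck \cite{Beck}; see \cite{CFFKV} for a related analysis of classical random
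$k$-SAT at densities of order $2^k/k^2$.

The remaining clauses must hold whatever we later put on the sites that were set aside. For
$U\subset[n]$, define the \emph{reduced projector}
$$
Q_a^U=\text{the projector onto the range of }\tr_{V_a\cap U}P_a .
$$
It acts on the sites $V_a\setminus U$, and it is a scalar if this set is empty. Such projectors are used in the
gluing lemma of \cite{AKS}. By Lemma~\ref{lem: partial trace} in the appendix,
\begin{equation}\label{eq: monotone}
P_a=Q_a^{\emptyset}\le Q_a^U\le Q_a^{U'}\qquad\text{whenever }V_a\cap U\subset U' .
\end{equation}
Let $\CC_\ell$ be the family of nonempty connected sets of at most $\ell$ clauses.

\begin{definition}[Measure-and-repair procedure]\label{def: procedure}
The parameters are positive integers $T$, $L$ and $\ell\in\{1,L\}$.
\begin{enumerate}[\quad 1.]
\item Prepare the random tensor $x=x_1\otimes\dots\otimes x_n$, where the $x_i$ are independent and uniform
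on the standard basis of $\C^q$. Set $F=\emptyset$. Choose $t$ uniformly from $\{0,\dots,T-1\}$.
\item Repeat the following round $t$ times. Choose $J\in\CC_\ell$ uniformly. If $J\cap F\ne\emptyset$, do nothing.
Otherwise let $G=\sum_{a\in J}Q_a^{V(F)}$, let $\Lambda_J^F$ be the projector onto the range of $G$,
and perform the measurement with Kraus operators
\begin{equation}\label{eq: Kraus}
I-\Lambda_J^F\qquad\text{and}\qquad Q_a^{V(F)}G^{-1/2},\quad a\in J .
\end{equation}
If the outcome is a clause $a$, add it to $F$.
\item If every component of $F$ has at most $L$ clauses, discard the sites $V(F)$ and replace them by a
state that satisfies the clauses of $F$. In either case, output the $n$ sites.
\end{enumerate}
\end{definition}

Here $G^{-1/2}$ is zero on $\ker G$, so \eqref{eq: Kraus} is the square-root measurement
\cite{HW}. For $\ell=1$ it is just the measurement of one projector $Q_a^{V(F)}$.

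The set $F$ can grow at most $m$ times, so a typical round finds nothing violated when $T$ is large.
The difficulty is to keep the components of $F$ small. The probability that a large component appears is a
quadratic form $\langle x,Ax\rangle$ in the random tensor $x$.

We bound it by a count that resembles the method that Bryson, Vershynin and Zhao \cite{BVZ} used to prove the
Marchenko--Pastur law for random tensors. They expand the variance of a quadratic form over families of
overlapping index sets. Independence takes care of the indices covered once, the other terms are at most exponential in a
defect, and the families are counted by choosing one set at a time. One difference is essential. The number of terms in our expansion grows
with $T$, so we cannot add up their magnitudes. We add up \emph{ranks} instead, which lets all terms with the
same overlap pattern be paid for once.

\subsection{Quadratic forms: new results}
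The terms of the expansion have the following form.

\begin{definition}[Words]\label{def: word}
A \emph{word} is a product
$$
W=Q_{a_h}^{U_h}\cdots Q_{a_2}^{U_2}Q_{a_1}^{U_1},\qquad U_i\subset V(\{a_1,\dots,a_{i-1}\}),
$$
where $h\ge0$ and clauses may repeat. It is \emph{$L$-large} if its set of clauses
$\{a_1,\dots,a_h\}$ has a component with more than $L$ elements.
\end{definition}

Our bounds are stated in terms of two sums that depend only on the supports and on $q,r$:
\begin{equation}\label{eq: sums}
S_j=\sum_{J\text{ connected},\ |J|=j}p^{\,j}\,(2q^2)^{w(J)},\qquad
\Delta_L=\sum_{j=L+1}^{kL+1}S_j .
\end{equation}
The next three theorems are proved in Sections~\ref{s: words}, \ref{s: algorithm} and \ref{s: overlaps}.

\begin{theorem}[Large words vanish on most of the space]\label{thm: words}
For every instance and every $L\ge1$ there is a subspace $\GG\subset\HH$ with
$\dim\GG\ge(1-\Delta_L)\,q^n$ on which all $L$-large words vanish.
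\end{theorem}

Since $\E xx^*=q^{-n}I$, any operator $0\le A\le I$ that vanishes on $\GG$ satisfies
$\E\langle x,Ax\rangle\le\Delta_L$. No bound on the length of the words is needed.

\begin{theorem}[Guarantee for the procedure]\label{thm: procedure}
Assume that every set in $\CC_L$ is satisfiable. The output of the procedure obeys
\begin{align}
\tr(H\rho)&\le \frac{m^2}{T}+m\Delta_L &&\text{if }\ell=1,\label{eq: energy}\\
1-\tr(\Pi\rho)&\le \frac{m\,|\CC_L|}{T}+\Delta_L &&\text{if }\ell=L.\label{eq: fidelity}
\end{align}
Steps 1 and 2 can be implemented with error $\gamma$ in trace norm in time polynomial in the size, $T$,
$|\CC_\ell|$, $q^{k\ell}$ and $\log(1/\gamma)$. Step 3 can be implemented in time polynomial in the size,
$q^{kL}$ and $\log(1/\gamma)$.
\end{theorem}

This already settles the sparse-overlap model.

\begin{proof}[Proof of Theorem~\ref{thm: sparse}]
Since $\theta<1$ implies \eqref{eq: QLLL}, every set of clauses is satisfiable.
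By Lemma~\ref{lem: connected}, there are at most $m(e(D+1))^j$ connected sets of $j$ clauses.
Hence $S_j\le m\theta^j$ for $j\le s$. Let $L$ be the least positive integer with
$m\theta^L/(1-\theta)\le\eps/4$. Then $L=O_\theta(\log(m/\eps))$, so $kL+1\le s$ for a suitable $C$,
and $\Delta_L\le\eps/4$. Also $|\CC_L|\le mLq^{kL}$, because $e(D+1)\le1/p\le q^k$.
Apply \eqref{eq: fidelity} with $T=\lceil 4m|\CC_L|/\eps\rceil$ and $\gamma=\eps/4$.
The running time is polynomial because $q^{kL}$ is polynomial in $m/\eps$.
\end{proof}

In the random model the degrees are unbounded, and we estimate the sums \eqref{eq: sums} directly.

\begin{theorem}[Overlaps in the random model]\label{thm: overlaps}
Fix $k\ge3$, $q$, $r$ and $\alpha>0$ such that $\theta:=2eq^2pk^2\alpha<1$. There is $\eta>0$ such that,
with probability $1-o(1)$, the following holds for all $1\le j\le\eta n$.
\begin{enumerate}[\quad (a)]
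\item $S_j\le n^3\theta^{j/2}$.
\item Every set of $j$ clauses contains a clause that shares at most two sites with the rest of the set.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: random}]
Here $\theta=8ek^2\alpha/2^k<1$. Assume the event of Theorem~\ref{thm: overlaps}, and let $L$ be the least positive
integer with $mn^3\theta^{L/2}/(1-\sqrt\theta)\le\eps/4$. Then $L=O_\theta(\log(n/\eps))$.
If $c$ is small and $n$ is large, we have $kL+1\le\eta n$, and (a) gives
$$
m\Delta_L\le\eps/4,\qquad |\CC_L|\le\sum_{j\le L}p^{-j}S_j\le Ln^3q^{kL}.
$$

Next we solve small sets of clauses by leaf removal, as in \cite{LMSS}. By (b), any set of at most $L$
clauses can be ordered so that each clause has at most two sites in common with the earlier ones.
Since $k\ge3$, each clause has a new site. Treat the clauses in this order. Give basis states to all new sites of the
current clause but one. The clause then imposes a single linear equation on the state of the last site, and we choose a
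unit solution. The result is a satisfying product state. In particular Theorem~\ref{thm: procedure}
applies, and part 2 follows from \eqref{eq: fidelity} as in the previous proof.

For part 1, take $\ell=1$, $T=\lceil4m^2/\eps\rceil$ and $\gamma=\eps/(4m)$. In Step 3 use leaf removal,
rounding each one-site vector to $O(\log(m/\eps))$ bits before going on. Each equation is solved for
the vectors as already rounded, so the errors do not accumulate, and the clauses of $F$ have total energy at most $\eps/4$.
The proof of \eqref{eq: energy} bounds the energy of the other clauses for any state placed on $V(F)$.
Hence $\tr(H\rho)\le\eps$, and the running time does not involve $q^{kL}$.
\end{proof}

\subsection{Qudits and higher ranks}
Theorem~\ref{thm: random} holds for any fixed $q$ and $r$ in the range
$$
\alpha<\frac{q^{k-2}}{2erk^2},
$$
provided that $r=1$ or $r<q^{k-4}$. Only leaf removal needs a change, and only if $r>1$. Let $U$ be the
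support of the clauses that precede $a$. Since $|V_a\cap U|\le2$, Lemma~\ref{lem: partial trace} shows that
$Q_a^U$ has normalized trace at most $pq^4<1$. Put a vector from its kernel on $V_a\setminus U$.
By \eqref{eq: monotone}, the tensor product of these vectors satisfies all clauses of the set.

\subsection{Optimality}
Our models put no lower bound on the uniform gap. Take two rank-one clauses that share one
qubit and forbid product vectors, whose factors on that qubit make a small angle $\varphi$. Their sum has the eigenvalue
$1-\cos\varphi$. So Theorems~\ref{thm: random} and \ref{thm: sparse} cannot be obtained by bounding the gap in \cite{GS}.

In Theorem~\ref{thm: words}, the weight $2q^2$ of an overlap is optimal up to the factor $2$. Let $k=2$ and let
$P_a$ project onto the vector $q^{-1/2}\sum_i|i\,i\rangle$ on the sites $a,a+1$ of a path. Then
$P_aP_{a\pm1}P_a=q^{-2}P_a$. If $P_a\psi\ne0$, it follows that a word that starts at $a$ and walks along the
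whole path does not annihilate $\psi$. For $L<m$ this forces $\GG\subset\ker H$, whose relative dimension is
at most $(1-q^{-2})^{\lfloor n/2\rfloor}$. With a weight smaller than $q^2$ in \eqref{eq: sums}, we would
have $\Delta_L\to0$ for a suitable $L=O(\log n)$, a contradiction.

This example obeys \eqref{eq: QLLL} for $q\ge3$, so the local lemma condition alone is not enough for our argument. The algorithmic
local lemma for arbitrary supports is not settled here. Nor do we know whether the factor $8$ in
Theorem~\ref{thm: random} can be removed, which would match the density that \eqref{eq: QLLL} gives for regular hypergraphs.

\section{Large words: Proof of Theorem~\ref{thm: words}}\label{s: words}

\subsection{Overlap patterns}
Let $J$ be a set of clauses. A \emph{pattern} on $J$ is a partition of $V(J)$ into blocks $B_a\subset V_a$,
$a\in J$, some of which may be empty. To a pattern we attach the operators
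$$
R_a=Q_a^{V_a\setminus B_a},\qquad R=\prod_{a\in J}R_a .
$$
The projector $R_a$ acts on the block $B_a$. The blocks are disjoint, so $R$ is a projector too.
Define $\GG$ as the common kernel of the projectors $R$, over all connected $J$ with $L<|J|\le kL+1$
and all patterns on $J$.

\subsection{The contribution of one pattern}
Write $\tau=q^{-n}\tr$ for the normalized trace. The parts of the random tensor $x$ in different blocks are
independent, so Lemma~\ref{lem: partial trace} gives
\begin{equation}\label{eq: one pattern}
\tau(R)=\E\langle x,Rx\rangle=\prod_{a\in J}\E\langle x,R_ax\rangle
\le\prod_{a\in J}p\,q^{2(k-|B_a|)}=p^{|J|}q^{2w(J)} .
\end{equation}
The last step uses $\sum_a|B_a|=|V(J)|$.

\subsection{Number of patterns}
For $u\in V(J)$, let $d_u$ be the number of clauses of $J$ that contain $u$. A pattern assigns each site to
one of these clauses, and $\sum_u(d_u-1)=w(J)$. The number of patterns on $J$ is therefore
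$$
\prod_u d_u\le\prod_u2^{d_u-1}=2^{w(J)} .
$$
The codimension of $\GG$ is at most the sum of the ranks $q^n\tau(R)$. By \eqref{eq: one pattern} and
\eqref{eq: sums}, this sum is at most $q^n\Delta_L$.

\subsection{Every large word absorbs a pattern}
Let $W=Q_{a_h}^{U_h}\cdots Q_{a_1}^{U_1}$ be $L$-large. It remains to show that $W=WR$ for one of the projectors
$R$ that define $\GG$.

We first find a component of intermediate size, by the argument of Aizenman and Lebowitz
\cite{AL} from bootstrap percolation. Let $g$ be the first index for which $\{a_1,\dots,a_g\}$ has a component $J$
with $|J|>L$. This component consists of $a_g$ and of the components of $\{a_1,\dots,a_{g-1}\}$ that meet $a_g$.
Those have disjoint supports, so there are at most $k$ of them, and each has at most $L$ clauses. Hence
$L<|J|\le kL+1$.

For $b\in J$, let $i(b)$ be the first index with $a_{i(b)}=b$, and put
$$
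B_b=V_b\setminus V(\{a_1,\dots,a_{i(b)-1}\}).
$$
These blocks are disjoint. They also cover $V(J)$. Indeed, the first clause of the word that contains a given
site of $V(J)$ has index at most $g$, and so it belongs to the component $J$. Thus we have a pattern on $J$.

Fix $b\in J$ and write $i=i(b)$. By the definition of a word, $V_b\cap U_i\subset V_b\setminus B_b$.
Then \eqref{eq: monotone} gives $Q_b^{U_i}\le R_b$, that is,
$$
Q_b^{U_i}=Q_b^{U_i}R_b .
$$
None of the factors with index less than $i$ acts on $B_b$. So $R_b$ commutes with them and can be moved to
the right end of the word. This proves $W=WR_b$ for each $b\in J$, and hence $W=WR$.
\qed

\section{The measure-and-repair procedure: Proof of Theorem~\ref{thm: procedure}}\label{s: algorithm}

\subsection{Reductions}
The output depends linearly on the initial density matrix $\E xx^*=q^{-n}I$. We may therefore
replace $x$ by a uniformly random vector from any orthonormal basis. Choose a basis that extends a basis of the subspace $\GG$
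from Theorem~\ref{thm: words}. The vectors outside $\GG$ have total probability at most $\Delta_L$. Since
$\|H\|\le m$, they account for the second terms in \eqref{eq: energy} and \eqref{eq: fidelity}.
From now on the initial state is a unit vector $\psi\in\GG$.

\subsection{The components stay small}
Fix the sets chosen and the outcomes obtained in some number of rounds. Let $F$ be the resulting set of clauses and $K$
the product of the Kraus operators. Given the choices of sets, these outcomes have probability $\|K\psi\|^2$, and
the resulting state is proportional to $K\psi$.

\begin{lemma}\label{lem: expansion}
The operator $K$ is a linear combination of words whose sets of clauses contain $F$.
\end{lemma}

\begin{proof}
We use induction on the number of rounds, starting from the empty word. Consider a round that begins
with the set $F$. The operators $\Lambda_J^F$ and $G^{-1/2}$ are functions of the Hermitian matrix $G$, and so they are polynomials
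in $G$. Thus each operator in \eqref{eq: Kraus} is a linear combination of products of projectors $Q_b^{V(F)}$.
If a word contains all clauses of $F$, multiplying it on the left by such a product gives a word again. If the
outcome is $a$, each of these products contains the factor $Q_a^{V(F)}$.
\end{proof}

If $F$ has a component with more than $L$ clauses, then all these words are $L$-large, and $K\psi=0$.
So the replacement in Step 3 takes place with probability one.

\subsection{A typical round finds no violation}
Let $F_t$ and $\psi_t$ be the set and the normalized state after $t$ rounds, and put
$$
Y_t=\sum_{J\in\CC_\ell,\ J\cap F_t=\emptyset}\langle\psi_t,\Lambda_J^{F_t}\psi_t\rangle .
$$
Given the past, one more round would add a clause to $F_t$ with probability $Y_t/|\CC_\ell|$.
Summing over the rounds, we get
\begin{equation}\label{eq: average}
\frac1T\sum_{t=0}^{T-1}\E Y_t=\frac{|\CC_\ell|}{T}\,\E|F_T|\le\frac{m\,|\CC_\ell|}{T}.
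\end{equation}

Let $\ell=1$. After Step 3 the clauses of $F_t$ are satisfied. For $a\notin F_t$ we have
$P_a\le Q_a^{V(F_t)}=\Lambda_{\{a\}}^{F_t}$. This projector acts outside $V(F_t)$, so Step 3 does not change its
expectation. The energy of the output is therefore at most $Y_t$. Since $|\CC_1|=m$, \eqref{eq: average} proves
\eqref{eq: energy}.

\subsection{A substitute for the spectral gap}
To reach $\ker H$ itself, we show that the tests of small sets detect every violation in the states that occur.

\begin{lemma}\label{lem: gap}
Let $M\subset[m]$, and for each $a\in M$ let $Q_a$ be a projector acting inside $V_a$. For $J\subset M$, let
$\Lambda_J$ be the projector onto the range of $\sum_{a\in J}Q_a$. Suppose that a vector $\phi$ is annihilated by every product of the $Q_a$
whose set of clauses has a component with more than $L$ elements. Then
$$
\langle\phi,\Lambda_M\phi\rangle\le\sum_{J\in\CC_L,\ J\subset M}\langle\phi,\Lambda_J\phi\rangle .
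$$
\end{lemma}

\begin{proof}
The vectors with the stated property form a subspace that is invariant under all $Q_a$. Since the $Q_a$ are
Hermitian, this subspace is an orthogonal sum of minimal invariant subspaces. Each $\Lambda_J$ is a
polynomial in the $Q_a$, so it preserves the summands. It is enough to prove the inequality on one summand $\mathcal V$.

Among the products of the $Q_a$ that do not vanish on $\mathcal V$, including the empty product, choose
one, $W$, whose set of clauses $J$ is maximal under inclusion. The components $J_1,\dots,J_v$ of $J$
have at most $L$ clauses each, because $W$ does not vanish on $\mathcal V$.

Pick $\xi\in\mathcal V$ with $W\xi\ne0$. By minimality, $\mathcal V$ is spanned by the vectors $W'W\xi$, where $W'$
runs over all products. If $b\in M\setminus J$, then $Q_bW'W\xi=0$ by the maximality of $J$.
Hence $Q_b$ vanishes on $\mathcal V$, and so $\Lambda_M=\Lambda_J$ on $\mathcal V$. Finally, the projectors $\Lambda_{J_i}$ act on
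disjoint sets of sites, which gives
\[
\Lambda_J=I-\prod_{i=1}^v(I-\Lambda_{J_i})\le\sum_{i=1}^v\Lambda_{J_i}.\qedhere
\]
\end{proof}

\begin{remark}
Take $M=[m]$ and $Q_a=P_a$. This proof and Theorem~\ref{thm: words} show that all but a
fraction $\Delta_L$ of the eigenvalues of $H$ are sums of eigenvalues of disjoint connected sets of at most $L$ clauses.
Decompositions of this kind are known in physics as Hilbert space fragmentation; see \cite{MM}.
\end{remark}

\subsection{The final bound on the distance to the kernel}
Let $\ell=L$, and fix a history of $t$ rounds that has positive probability. Apply Lemma~\ref{lem: gap} with
$$
M=[m]\setminus F_t,\qquad Q_a=Q_a^{V(F_t)},\qquad \phi=\psi_t .
$$
To check the hypothesis, let $W$ be a product of the $Q_a$ with a component of more than $L$ clauses. By
Lemma~\ref{lem: expansion}, $WK$ is a linear combination of $L$-large words, so $WK\psi=0$.
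We conclude that $\langle\psi_t,\Lambda_M\psi_t\rangle\le Y_t$.

The projector $\Lambda_M$ acts outside $V(F_t)$, so Step 3 preserves this bound. By \eqref{eq: monotone}, a
vector that satisfies the clauses of $F_t$ and is annihilated by $\Lambda_M$ lies in $\ker H$. Thus the output for this
history has weight at least $1-Y_t$ in $\ker H$. Now \eqref{eq: average} proves \eqref{eq: fidelity}.

\subsection{Running time}
The family $\CC_\ell$ can be listed by growing connected sets one clause at a time. In each round, the reduced projectors,
$G$ and $\Lambda_J^F$ are matrices over $\mathbb Q(i)$ of dimension $d\le q^{k\ell}$. Gaussian
elimination computes them exactly.

Let $N$ be a positive integer of polynomial bit length that clears the denominators of $G$. The product of the nonzero eigenvalues
of $NG$ is, up to sign, a coefficient of its characteristic polynomial, so it is a positive integer. Each eigenvalue
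of $NG$ is at most $N\ell$. The nonzero eigenvalues of $G$ are therefore at least $(N\ell)^{-d}$, and classical diagonalization with
polynomially many bits gives the operators \eqref{eq: Kraus} to the required accuracy. Small eigenvalues
thus affect only the number of bits in a classical computation.

The operators \eqref{eq: Kraus} form an isometry from dimension $d$ to dimension at most $(\ell+1)d$. Standard circuit
synthesis \cite[Chapter~4 and Appendix~3]{NC} implements it with error $\gamma/T$ using $\mathrm{poly}(d,\ell,\log(T/\gamma))$
gates, and the errors of the rounds add up. In Step 3, Gaussian elimination finds a satisfying vector for each component,
in dimension at most $q^{kL}$, and this vector is prepared in the same way.
\qed

\section{Overlaps in the random model: Proof of Theorem~\ref{thm: overlaps}}\label{s: overlaps}

\subsection{Reductions}
Put $\beta=2q^2$, and assume that $n\ge2k$ and $\eta\le1/(2k)$. Fix a set $J$ of $j\le\eta n$ clauses. Reveal their
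supports one after another, each by drawing $k$ sites without replacement. Call a draw a \emph{repeat} if its site
lies in an earlier support. The number of repeats is $w(J)$. Given the past, a draw is a repeat with
probability at most
\begin{equation}\label{eq: repeat}
\frac{kj}{n-k}\le\frac{2kj}{n}\le1 .
\end{equation}

\subsection{Connected sets}
If $J$ is connected, then there is a tree on $J$ in which adjacent clauses meet. There are $j^{j-2}$ trees on $J$.
Fix one, choose a root, and reveal the supports so that parents precede their children.

Let $b$ be a clause other than the root, let $a$ be its parent, and let $w_b$ be the number of repeats in $V_b$. If $b$
meets $a$, then it contains one of the $k$ sites of $V_a$. Each of these events has probability $k/n$. Given one of them,
that site is a repeat, and the other $k-1$ draws still obey \eqref{eq: repeat}. Therefore
$$
\E\Big[\mathbf 1_{\{b\text{ meets }a\}}\,\beta^{w_b}\;\Big|\;\text{earlier supports}\Big]
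\le\frac{\beta k^2}{n}\Big(1+\frac{2\beta kj}{n}\Big)^{k}
\le\frac{\beta k^2}{n}\,e^{2\beta k^2\eta}.
$$
Choose $\eta$ so that $e^{2\beta k^2\eta}\le\theta^{-1/2}$. Multiply these bounds over the $j-1$ clauses $b$,
and sum over the trees and over $J$. Using $j^j/j!\le e^j$, we obtain
$$
\E S_j\le\frac{(\alpha n)^j}{j!}\,j^{j-2}\,p^{\,j}\Big(\frac{\beta k^2}{n}\Big)^{j-1}\theta^{-j/2}
\le n\,(e\beta pk^2\alpha)^j\,\theta^{-j/2}=n\,\theta^{j/2}.
$$
By Markov's inequality, (a) fails for a given $j$ with probability at most $n^{-2}$. A union bound over $j$
proves (a).

\subsection{Sets with many shared sites}
Suppose that every clause of $J$ shares at least three sites with the rest of $J$. With $d_u$ as in Section~\ref{s: words},
this gives $\sum_{u:\,d_u\ge2}d_u\ge3j$. Since $d_u-1\ge d_u/2$ for these sites, $w(J)\ge3j/2$.
By \eqref{eq: repeat}, the probability that some set of $j$ clauses has this many repeats is at most
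$$
\binom mj\,2^{kj}\Big(\frac{2kj}{n}\Big)^{3j/2}\le\Big(C_0\sqrt{j/n}\Big)^{j},
\qquad C_0=e\alpha\,2^k(2k)^{3/2}.
$$
Decrease $\eta$ so that $C_0\sqrt\eta\le1/2$. The $j$-th bound is then at most $2^{-j}$, and it tends to zero for each
fixed $j$. So the sum over $j\le\eta n$ tends to zero, which proves (b).
\qed

\appendix
\section{Elementary bounds}

We collect two standard facts that were used above.

\begin{lemma}[Reduced projectors]\label{lem: partial trace}
The inequalities \eqref{eq: monotone} hold, and the normalized trace of $Q_a^U$ is at most $p\,q^{2|V_a\cap U|}$.
\end{lemma}

\begin{proof}
Let $A\ge0$ act on $X\otimes Y$, and let $y\in\ker(\tr_XA)$. For an orthonormal basis $(f_i)$ of $X$ we have
$\sum_i\langle f_i\otimes y,A(f_i\otimes y)\rangle=0$, so $A$ vanishes on $X\otimes y$. Thus the range of $A$ lies in
$X\otimes\operatorname{range}(\tr_XA)$. Applying this to $A=P_a$ and to $A=\tr_{V_a\cap U}P_a$ gives \eqref{eq: monotone}.

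Let $v=|V_a\cap U|$. The partial trace of $P_a$ over $v$ sites is a sum of $q^v$ matrices of rank at most $r$, and it acts in
dimension $q^{k-v}$. Its range has relative dimension at most $rq^v/q^{k-v}=pq^{2v}$.
\end{proof}

\begin{lemma}[Number of connected sets]\label{lem: connected}
In a graph of maximum degree $D$, a given vertex lies in at most $(eD)^{j-1}$ connected sets of $j$ vertices.
\end{lemma}

\begin{proof}
Order the neighbors of each vertex, and explore the set from the given vertex by breadth-first search. For each of the $j$
explored vertices, record $D$ bits that say which of its neighbors are newly added. The record determines the
set and contains $j-1$ ones. The number of records is at most
$\binom{jD}{j-1}\le D^{j-1}j^j/j!\le(eD)^{j-1}$.
\end{proof}

\end{document}
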